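\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GH}{\mathcal{G}_H}
\newcommand{\cov}{\mathcal{C}}

\title{\vspace{-0.5cm}The Hardness of Temporal Vertex Cover on Paths and Cycles:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \textsc{Sliding-Window Temporal Vertex Cover} ($\Delta$-TVC), each edge of a temporal graph must be covered in each window of $\Delta$ time-steps in which it is active. Hamm, Klobas, Mertzios and Spirakis proved that, for every $\Delta\geq 2$, this problem is NP-hard even if the underlying graph is a path or a cycle. Their proof simulates a planar drawing of a Boolean formula with several kinds of gadgets.

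We give a short proof by a direct reduction from \textsc{Vertex Cover} on arbitrary graphs. It starts from one periodic time-labeling and encodes an edge of the input graph by deleting two labels. No planarity and no drawing are needed. The path has only six vertices per input vertex, so the reduction also gives a tight lower bound under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

Networks whose links come and go are commonly described by recording, for each link, the times at which it can be used. We work in the following model, which goes back to Kempe et al.~\cite{KKK02}; see~\cite{Meeks26} for a recent survey.

\begin{definition}[Temporal Graph]
A \emph{temporal graph} $(G,\lambda)$ consists of a finite graph $G=(V,E)$, called its \emph{underlying graph}, and a finite set $\lambda(e)$ of positive integer \emph{labels} for each $e\in E$. The edge $e$ is \emph{active} at time $t$ if $t\in\lambda(e)$.
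\end{definition}

Akrida et al.~\cite{AMSZ20} introduced $\Delta$-TVC as a model for monitoring such a network at regular intervals. They showed that it is hard already for $\Delta=2$ and underlying graphs of maximum degree~$3$, and they asked about temporal graphs that have maximum degree at most $2$ at every time. Hamm et al.~\cite{HKMS22} answered this question: for every $\Delta\geq2$, the problem is NP-hard on underlying paths and on underlying cycles.

The proof in~\cite{HKMS22} reduces from planar monotone rectilinear 3SAT~\cite{BK10}. It draws the formula in the array formed by the path and the time axis, using segment blocks, horizontal bridges, vertical line gadgets and clause gadgets. The optimum covers of each piece are analyzed, and their sizes are added up along the drawing. We know of no other proof; recent work~\cite{HKMS25,HA26} quotes the result from~\cite{HKMS22}. The hardness of temporal matching on paths, due to Mertzios et al.~\cite{MMNZZ23}, is also geometric and passes through subgraphs of a grid with diagonals.

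\medskip
\noindent\textbf{Our Contribution.}
We prove the full theorem of Hamm et al.\ (Theorem~\ref{thm:main}) using only the NP-hardness of \textsc{Vertex Cover}~\cite{Karp72}. The construction is given by three periodic rules and one deletion rule. Its analysis consists of two short lemmas, which treat paths and cycles together. The simplification comes from one observation. To cover an edge in a window of length $2$, one chooses both an \emph{endpoint} and a \emph{time}. These two choices can carry two independent signals, one along the path and one along the time axis. Signals can therefore cross, and planarity becomes unnecessary. As a by-product we obtain a tight conditional lower bound on the running time (Corollary~\ref{cor:eth}).

Several ingredients come from earlier work. From~\cite{HKMS22} we take the array picture, the two alternating ways of covering an edge that stays active, and the use of odd subpaths to test constraints. The device of repeating all tests, so that one copy is undisturbed, is used by Lokshtanov et al.~\cite{LMS18}. Passing two coordinates of one choice in two directions is reminiscent of Marx's grid tiling reductions~\cite{Marx07}. The padding that leads from $\Delta=2$ to larger $\Delta$ is due to Akrida et al.~\cite{AMSZ20}; we include its proof.

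\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\tau(H)$ for the minimum size of a vertex cover of a static graph $H$. The \emph{lifetime} $T$ of a temporal graph is its largest label, and its \emph{snapshot} at time $t$ is the graph of the edges active at $t$. A \emph{vertex appearance} is a pair $(x,t)\in V\times[T]$. It \emph{covers} an edge $e$ if $x$ is an endpoint of $e$ and $e$ is active at time $t$.

A \emph{$\Delta$-window} is a set of $\Delta$ consecutive times in $[T]$. A set $\cov$ of vertex appearances is a \emph{$\Delta$-TVC} if, for each $\Delta$-window $W$, every edge that is active at some time in $W$ is covered by some $(x,t)\in\cov$ with $t\in W$. The problem $\Delta$-TVC asks for such a set of minimum size. Until Theorem~\ref{thm:main} we take $\Delta=2$, so that a \emph{window} consists of one odd and one even time.

\section{Hardness on Temporal Paths and Cycles}

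Let $H$ be a graph with vertex set $[n]$ and $m\geq1$ edges. We construct a temporal path or cycle $\GH$ whose optimum $2$-TVC has size $\beta+\tau(H)$, for an explicit number $\beta$.

\subsection{High-Level Description}

Each vertex $i$ of $H$ gets a block of six consecutive vertices, whose central edge is always active. The lifetime is odd, so covering this edge at all odd times costs one more than covering it at all even times. Paying this extra unit means putting $i$ into the vertex cover.

The edges of $H$ are tested in rounds. In each round the whole path becomes active, and we cover it with one of its two color classes. This choice fixes the endpoint used on each central edge, but leaves the time free. To test an edge $uv$, we delete two labels so that one color class requires block $u$ to use odd times, and the other requires block $v$ to do so. See Figure~\ref{fig:round}.

\subsection{Construction of \texorpdfstring{$\GH$}{the Temporal Graph}}

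Let $f_1,\dots,f_M$ be a list that contains every edge of $H$ exactly $n$ times, and put
\[
M=nm,\qquad T=4M+1,\qquad \beta=6nM+2n .
\]
For $i\in[n]$, \emph{block} $i$ is the path $(a_i,b_i,c_i,c_i',b_i',a_i')$. We join the blocks into a path by the \emph{links} $a_i'a_{i+1}$, for $i\in[n-1]$. To obtain a cycle instead, we also add the link $a_n'a_1$. Everything below applies to both versions. The labels, all taken from $[T]$, are first assigned periodically:
\begin{center}
\begin{tabular}{lll}
\emph{inner edges} & $b_ic_i,\ c_ic_i',\ c_i'b_i'$ & are active at all times;\\[2pt]
\emph{outer edges} & $a_ib_i,\ b_i'a_i'$ & are active at the odd times;\\[2pt]
\emph{links} & & are active at the times $t\equiv3 \pmod 4$.
\end{tabular}
\end{center}
Then, for every $k\in[M]$, where $f_k=uv$ and $u<v$, we
\begin{center}
\emph{delete the label $4k$ from the two edges $c_u'b_u'$ and $b_vc_v$.}
\end{center}
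This defines $\GH$. No odd label is deleted, and the \emph{central edges} $c_ic_i'$ keep all their labels. In particular, the lifetime is $T$, and every edge is active at each time $4k-1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.7cm,y=0.7cm]
\foreach \s in {0,6,12}{
  \foreach \y in {0,2,4}{\draw[thick] (\s,\y)--(\s+5,\y);}
  \draw[thick] (\s+1,1)--(\s+4,1);
}
\draw[thick] (5,2)--(6,2) (11,2)--(12,2);
\draw[thick] (1,3)--(3,3) (7,3)--(10,3) (14,3)--(16,3);
\draw[very thick,dotted,red] (3,3)--(4,3) (13,3)--(14,3);
\foreach \x in {0,...,17}{
  \foreach \y in {0,...,4}{\draw[fill=white] (\x,\y) circle (2pt);}}
\foreach \x in {1,2,4,7,10,13,16}{
  \fill (\x,0) circle (3.6pt); \fill (\x,4) circle (3.6pt);}
\foreach \x in {1,3,5,7,11,13,17}{\fill (\x,2) circle (3.6pt);}
\foreach \x in {9,15}{
  \fill (\x,1) circle (3.6pt); \fill (\x,3) circle (3.6pt);}
\foreach \y/\lab in {0/{4k-3},1/{4k-2},2/{4k-1},3/{4k},4/{4k+1}}{
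  \node[left] at (-0.4,\y) {\small$\lab$};}
\foreach \s/\ind in {0/1,6/2,12/3}{
  \node[anchor=base] at (\s,-0.9) {\small$a_{\ind}$};
  \node[anchor=base] at (\s+1,-0.9) {\small$b_{\ind}$};
  \node[anchor=base] at (\s+2,-0.9) {\small$c_{\ind}$};
  \node[anchor=base] at (\s+3,-0.9) {\small$c'_{\ind}$};
  \node[anchor=base] at (\s+4,-0.9) {\small$b'_{\ind}$};
  \node[anchor=base] at (\s+5,-0.9) {\small$a'_{\ind}$};}
\end{tikzpicture}
\caption{The round that tests the edge $f_k=\{1,3\}$. Each row is a snapshot, and the two deleted labels are dotted. The black appearances form the cover of Lemma~\ref{lem:upper} when $1\in X$ and $2,3\notin X$.}
\label{fig:round}
\end{figure}

\subsection{Size of the Optimum \texorpdfstring{$2$}{2}-TVC}

\begin{lemma}\label{lem:upper}
If $X$ is a vertex cover of $H$, then $\GH$ has a $2$-TVC of size $\beta+|X|$.
\end{lemma}

\begin{proof}
Every edge of $\GH$ has one endpoint in each of the two color classes
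\[
L=\{a_i,c_i,b_i' : i\in[n]\}\qquad\text{and}\qquad R=\{b_i,c_i',a_i' : i\in[n]\}.
\]
Let $Y=\{c_i,c_i' : i\notin X\}$. For $f_k=uv$ with $u<v$, put $Q_k=R$ if $u\in X$, and put $Q_k=L$ otherwise, in which case $v\in X$. The endpoints in $Q_k$ of the edges $c_u'b_u'$ and $b_vc_v$ are $c_u',b_v$ in the first case and $b_u',c_v$ in the second. Hence
\begin{equation}\label{eq:star}
\text{the two edges that lose the label $4k$ have no endpoint in $Q_k\cap Y$.}
\end{equation}
Let $\cov$ consist of the following appearances:
\begin{enumerate}[(i)]
\item at every time congruent to $1$ modulo $4$, all vertices $b_i,b_i'$, and the vertices $c_i$ with $i\in X$;
\item for every $k\in[M]$, the vertices of $Q_k\setminus Y$ at time $4k-1$, and the vertices of $Q_k\cap Y$ at both times $4k-2$ and $4k$.
\end{enumerate}
Since $|Q_k|=3n$ and $|Q_k\cap Y|=n-|X|$, we have
\[
|\cov|=(M+1)(2n+|X|)+M(4n-|X|)=\beta+|X|.
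\]
Consider a window. Its even time $t$ equals $4k-2$ or $4k$ for some $k\in[M]$.

Suppose that its odd time is congruent to $1$ modulo $4$. Then no link is active in the window. At the odd time, $b_i$ and $b_i'$ cover all edges of block $i$ except the central one. The central edge is covered by $c_i$ at the odd time if $i\in X$, and by its endpoint in $Q_k$ at time $t$ if $i\notin X$.

Otherwise the odd time is $4k-1$. Let $e$ be any edge and let $x$ be its endpoint in $Q_k$. If $x\notin Y$, then $(x,4k-1)\in\cov$ covers $e$. If $x\in Y$, then $e$ is an inner edge, and by~\eqref{eq:star} it is active at time $t$. So $(x,t)\in\cov$ covers $e$.
\end{proof}

\begin{lemma}\label{lem:lower}
Every $2$-TVC $\cov$ of $\GH$ has size at least $\beta+\tau(H)$.
\end{lemma}

\begin{proof}
The outer and central edges form a perfect matching with $3n$ edges. Viewing an edge as the set of its endpoints, we call the following sets of appearances \emph{cells}:
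\begin{itemize}
\item $e\times\{t,t+1\}$, for each edge $e$ of this matching and each odd $t<T$;
\item $e\times\{T\}$, for each outer edge $e$.
\end{itemize}
There are $3n\cdot2M+2n=\beta$ cells, and they are pairwise disjoint. Each of them meets $\cov$, because the matching edges are active at all odd times and the outer edges are inactive at time $T-1$. Mark one element of $\cov$ in each cell, and call the other $|\cov|-\beta$ elements of $\cov$ \emph{extra}. We must show that at least $\tau(H)$ elements are extra. As $\tau(H)\leq n$, we may assume that fewer than $n$ are. Let
\[
X=\{i\in[n] : \text{some appearance of $c_i$ or $c_i'$ is extra}\}.
\]
It suffices to prove that $X$ is a vertex cover of $H$. We first observe that
\begin{equation}\label{eq:odd}
\text{if $\cov$ contains an appearance of $c_i$ or $c_i'$ at an odd time, then $i\in X$.}
\end{equation}
Indeed, let $t$ be the last such odd time. If $t=T$, the appearance lies in no cell and so is extra. If $t<T$, then in the window $\{t+1,t+2\}$ the edge $c_ic_i'$ must be covered at time $t+1$. Thus the cell $\{c_i,c_i'\}\times\{t,t+1\}$ contains two elements of $\cov$, and one of them is extra.

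Now let $uv$ be an edge of $H$ with $u<v$. There are $n$ indices $k$ with $f_k=uv$, so for one of them the window $W=\{4k-1,4k\}$ contains no extra appearance. Consider the subpath
\[
P=(c_u',b_u',a_u',\dots,a_v,b_v,c_v).
\]
Its internal vertices are partitioned by some number $r$ of matching edges. Hence $P$ has $2r+1$ edges, and all of them must be covered in $W$. The appearances of the internal vertices in $W$ form $r$ cells. Exactly $r$ of these appearances therefore belong to $\cov$, and they cover at most $2r$ edges. It follows that, in $W$, either $c_u'$ covers $c_u'b_u'$ or $c_v$ covers $b_vc_v$. Neither edge is active at time $4k$, so this happens at the odd time $4k-1$. By~\eqref{eq:odd}, $u\in X$ or $v\in X$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $\Delta\geq2$, the problem $\Delta$-TVC is NP-hard on temporal graphs whose underlying graph is a path, and also on those whose underlying graph is a cycle.
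\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, an optimum $2$-TVC of $\GH$ has size $\beta+\tau(H)$. Insert $\Delta-2$ edgeless snapshots after every even-numbered snapshot of $\GH$. The original snapshots then occupy exactly those times in $[2M\Delta+1]$ that are congruent to $1$ or $2$ modulo $\Delta$. So each $\Delta$-window contains exactly two original snapshots, which were consecutive in $\GH$, and every two consecutive snapshots of $\GH$ lie in a common $\Delta$-window. Appearances in edgeless snapshots cover nothing. Hence an optimum $\Delta$-TVC of the new temporal graph also has size $\beta+\tau(H)$.

The underlying path or cycle is unchanged, and the construction takes polynomial time. Since deciding whether $\tau(H)$ is at most a given number is NP-hard~\cite{Karp72}, the theorem follows.
\end{proof}

Under the Exponential Time Hypothesis (ETH), \textsc{Vertex Cover} on $n$-vertex graphs cannot be solved in time $2^{o(n)}$~\cite{IPZ01}. Our instance has $6n$ vertices and lifetime $2\Delta nm+1$, which gives the following.

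\begin{corollary}\label{cor:eth}
Assume ETH and fix $\Delta\geq2$. Then $\Delta$-TVC cannot be solved in time $2^{o(N)}\,T^{O(1)}$ on temporal paths, or on temporal cycles, with $N$ vertices and lifetime $T$.
\end{corollary}

For fixed $\Delta$, the dynamic program of Akrida et al.~\cite{AMSZ20} runs in time $2^{O(N)}\,T$. The bound is therefore tight up to the constant in the exponent.

\section{Conclusion}

The NP-hardness of $\Delta$-TVC on paths and cycles follows directly from that of \textsc{Vertex Cover}, because the endpoint and the time at which an edge is covered can carry separate information. It would be interesting to know whether a similar periodic labeling also shortens the hardness proof for temporal matching on paths~\cite{MMNZZ23}.

\end{document}
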